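\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf U-duality without NS-NS dualisation in toroidally-compactified strings}

\vspace{30pt}

\underline{ABSTRACT}
\end{center}

We classify the global symmetries of toroidally-compactified type II supergravity that act locally on the NS-NS potentials, allowing arbitrary dualisations of the R-R fields. Such symmetries have previously been obtained for particular choices of dualisation. In dimensions $3\le D\le 6$ we show that, apart from sign changes, they all come from $E_{n(n)}$, where $n=11-D$. An element of $E_{n(n)}$ acts locally if and only if it is perturbative, or is a single S-duality placed between two perturbative transformations. For every other element there is an obstruction that holds to all orders in derivatives. The local elements do not form a group. Up to T-duality they contain exactly five maximal groups, which are realised in the R-R dualised theory and in the direct reductions from $D=11$, from type IIB, from $D=8$ and from $D=7$. The last two combine non-geometric T-dualities with non-perturbative generators. We obtain the corresponding classification for the discrete group $E_{n(n)}(\Z)$.

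\pagebreak

The exceptional symmetries of maximal supergravity have been bound up with dualisation ever since they were found. When eleven-dimensional supergravity \cite{cjs} is reduced to four dimensions, $E_{7(7)}$ appears only after seven 2-form potentials are traded for scalars, and only if the vector field strengths may mix with their duals \cite{cj}. Similar steps are needed for the groups $E_{n(n)}$ in the other low dimensions $D=11-n$. Within supergravity this might be dismissed as a matter of variables. It became more significant with the proposal of Hull and Townsend that $E_{n(n)}(\Z)$ is an exact symmetry of the compactified type II string \cite{ht}, because the string singles out some of the potentials. Its worldsheet action contains the NS-NS potentials themselves, but only the field strengths of the R-R sector.

L\"u and Pope therefore asked what symmetry remains if R-R fields may be dualised but NS-NS fields may not \cite{lp}. In $D\ge7$ nothing is lost. In $D\le6$ they found two possibilities: the T-duality group extended by shifts of the R-R axions, and the group $GL(n,\R)$ of the eleven-dimensional torus extended by shifts of the 3-form. They argued that the first admits no non-perturbative enlargement, and that a non-perturbative symmetry is available only when nothing at all is dualised. The discrete groups were left as an open problem.

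Cremmer, Julia, L\"u and Pope subsequently treated these two series in detail, together with the fully-dualised series and the one descending from type IIB \cite{cjlp,julia}. They explained the groups in terms of gradings of $E_{n(n)}$, with the shifts of the missing axions factored out, and they stressed that these are only some of the possible forms of the theory. Further examples of the dependence on dualisation arise among the symplectic frames in $D=4$ \cite{adfl,dst}. The parabolic subgroups associated with such gradings are also familiar from the limits of moduli space (see, for example, \cite{gmrv}). In all these cases one starts from a formulation, or a limit, and finds its group. To our knowledge it has not been determined which transformations can act locally on the NS-NS potentials in \emph{some} formulation, nor which groups they can form.

In this paper we answer both questions. We first show that the symmetries of any formulation lift to $E_{n(n)}$. We then find the elements of $E_{n(n)}$ that act locally, classify the groups made of such elements, and realise each maximal one. Lastly we treat the discrete groups. As in \cite{lp,cjlp}, we work with the bosonic two-derivative field equations.

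Let us fix the notation. Throughout, $3\le D\le6$, $n=11-D$ and $d=10-D$. Let $G$ be the universal real Chevalley group $E_{n(n)}$, with maximal compact subgroup $K$ and Borel subgroup $\cB$. Roots have length $\sqrt2$. The nodes $1,3,4,\ldots,n$ of the Dynkin diagram form a chain, and node 2 is joined to node 4. In the notation of \cite{lp}, where the internal index 1 labels the M-theory circle, the simple roots correspond to the axions
\be
\alpha_1:\ {\cal A}_0^{(12)}\ ,\qquad \alpha_2:\ A_0^{(123)}\ ,\qquad
\alpha_{i+1}:\ {\cal A}_0^{(i,i+1)}\quad (2\le i\le n-1)\ .\label{simple}
\ee
The fundamental weights are $\omega_i$. We write $P_k$ for the group generated by $\cB$ and the $SL(2,\R)$ subgroups of all the nodes other than $k$. We shall use two standard facts \cite{st}. First, $G$ is the union of the Bruhat cells $\cB w\cB$, where $w$ runs over representatives of the Weyl group. Secondly, the proper subgroups containing $\cB$ are the intersections of the $P_k$, and no two of these are conjugate. In particular, each $P_k$ is a maximal subgroup.

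In the fully-dualised theory \cite{cj,cjlp} the scalars parameterise $G/K$. We represent them by an element $\cV$ of the identity component $S$ of $\cB$, and put $\theta=\cV^{-1}d\cV$. In $D=6$, 5 and 4 there is a closed 2-form $F_2$, transforming in an irreducible representation of dimension 16, 27 and 56 respectively. In $D=6$ there is also a 3-form $F_3$ in the 10, with $dF_3$ quadratic in $F_2$. Forms of degree $D/2$ obey a twisted self-duality condition. The quantities $\theta$ and $\cV^{-1}F_q$ are invariant under $S$. Up to dilatonic factors and Hodge duality, their components are the gauge-invariant field strengths, whichever potentials one chooses to use.

The string defines a grading of the roots. Put $\lambda=\omega_1$, and call $\lambda\cdot\alpha$ the level of $\alpha$. The positive roots of level 0 correspond to the NS-NS axions, and those of level 1 to the R-R axions. Level 2 occurs only in $D=4$ and $D=3$, where it describes the axions dual to the NS-NS 2-form and to the 14 NS-NS vectors respectively. The group $P\equiv P_1$ is generated by the T-duality group $Spin(d,d)$, the Cartan torus, and the group $U$ of shifts of positive level. We call its elements perturbative. The NS-NS scalars, which include all the dilatons, parameterise $U\backslash S$.

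String charges lie in the representation $V$ with highest weight $\lambda$ \cite{op}. We say that a weight $\mu$ of $V$ has depth $\lambda\cdot(\lambda-\mu)$. At depth 0 there is only the charge $v_1$ of the fundamental string. The charges of depth 1, carried by wrapped D-branes, form a chiral spinor $V_1$ of $Spin(d,d)$. The subspace
\be
\Theta=\R\, v_1\oplus V_1
\ee
is invariant under $P$. In $D=6$ and $D=5$ the form $F_{D-3}$ takes values in $V$, which decomposes by depth as $1+8+1$ and $1+16+10$ respectively. The first component is the dual of the NS-NS 3-form. The last consists of NS-NS field strengths: the 3-form itself in $D=6$, and the ten 2-forms in $D=5$.

To deal with all R-R dualisations at once, let $\Phi$ denote the NS-NS potentials (including the metric and scalars) together with \emph{all} the R-R potentials, each accompanied by its dual. We omit the non-propagating potentials of degree $D-1$ and $D$. The ten-dimensional R-R field strengths can be written as $\exp(-A_2^{(1)})\wedge dC$, where $A_2^{(1)}$ is the NS-NS 2-form, and the descendants of $C$ of each degree then transform as a spinor under T-duality \cite{bmz,fot}. The R-R shifts add constants to the 0-form components of $C$, and the Cartan torus rescales the fields. Thus $P$ acts locally on $\Phi$, and it transforms the NS-NS potentials among themselves.

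By a \emph{version} of the theory we mean a formulation that retains all the NS-NS potentials, and enough linear combinations of the R-R potentials to express all the field strengths. Local field redefinitions are allowed. The scalars of a version parameterise $N\backslash S$, where $N\subset U$ consists of the shifts of the axions that are absent from it. By a \emph{symmetry group} of a version we mean a group of transformations of its solutions, each of which has the following properties.
\begin{itemize}
\item[(a)] It fixes the Einstein metric, acts on the scalars by a diffeomorphism $\sigma$ of $N\backslash S$, and acts on $\theta$ and on each $\cV^{-1}F_q$ by linear maps that depend smoothly on the scalars.
\item[(b)] The new NS-NS potentials are functions of the old potentials and finitely many of their derivatives, with no explicit dependence on the coordinates.
\end{itemize}
We identify transformations that agree on the scalars and field strengths. Property (a) describes the kind of internal symmetry considered in \cite{lp,cjlp}, and property (b) is the requirement of \cite{lp}. We do not ask that the R-R potentials transform locally, or that a Lagrangian be invariant. Nor do we assume any relation to $E_{n(n)}$.

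Our first step is to show that such a relation follows from (a). For this we need a supply of local solutions of the fully-dualised equations. On a surface $t=0$, take the metric $e^{2u}\delta_{ij}$ with vanishing extrinsic curvature, and take any analytic $\cV$ with $\dot\cV=0$. For one value of $q$, let the spatial part of $F_q$ be
\be
Q\, dx^1\wedge\cdots\wedge dx^q\ ,\label{probe}
\ee
where $Q$ is any constant vector, possibly zero. Set the other independent data for the forms to zero. The Bianchi and Gauss constraints hold, since (\ref{probe}) is closed and the wedge products of its components vanish. The momentum constraint holds too. Indeed an electric field is present only when $q=D/2$, and it then has no index in common with (\ref{probe}). The Hamiltonian constraint is a second-order elliptic equation for $u$. The Cauchy--Kovalevskaya theorem gives a solution of it near the origin, and then a local development of the data.

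Suppose that a transformation satisfies (a), with $\theta'=L\theta$, and consider first the solutions in which the forms vanish. Their Einstein equation reads $R_{\mu\nu}=\langle\theta_\mu,\theta_\nu\rangle$, where the inner product is that of $G/K$. The metric is unchanged, so $L$ is orthogonal. Now regard $\theta'$ as a 1-form on $S$. Its pull-back by each of our solutions satisfies $d\theta'+\theta'\wedge\theta'=0$. Since $\cV$, $\partial_1\cV$ and $\partial_2\cV$ are arbitrary at the origin, this equation holds on $S$ itself. As $S$ is simply connected, there is a map $\psi:S\to S$ with
\be
\psi^{-1}d\psi=\theta'\ ,
\ee
unique up to a constant left factor. Let $\pi$ be the projection onto $N\backslash S$. Both $\pi\psi$ and $\sigma\pi$ solve the first-order system $df=f\,\theta'$, so if we choose the constant to make them agree at one point, they agree everywhere. This fixes $\psi$ up to a factor in $N$. Because $L$ is orthogonal, $\psi$ is a local isometry of the complete, simply-connected space $G/K$, and hence an isometry.

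The transformation therefore lifts to the fully-dualised theory, as $\cV'=\psi(\cV)$ and $F_q'=M_q(\cV)F_q$ for some matrices $M_q$. Apply this to the data (\ref{probe}). The Bianchi identity for $F'_q$ gives $(\partial_{q+1}M_q)\,Q=0$, where $x^{q+1}$ is a spatial coordinate in every case. Since $Q$ and $\partial_{q+1}\cV$ are arbitrary, $M_q$ is constant. The energy density must also be unchanged, and so $|\cV'^{-1}M_qQ|=|\cV^{-1}Q|$ in the $K$-invariant norm. Equivalently,
\be
\cV'\cV'^T=M_q\,\cV\cV^T M_q^T\ .\label{mrel}
\ee

The isometry group of $G/K$ is the automorphism group of the Lie algebra of $G$ \cite{hel}. Modulo $G$, every automorphism has the form $\tau(E_{\pm\alpha_i})=\epsilon_i E_{\pm\alpha_{\rho(i)}}$, where $\epsilon_i=\pm1$ and $\rho$ is a symmetry of the Dynkin diagram \cite{st}. After composing with an element of $G$, we may thus take $\psi=\tau$. Setting $\cV=1$ in (\ref{mrel}) shows that $M_q$ is orthogonal. It follows that $\tau(X)=M_qXM_q^{-1}$ for the non-compact generators $X$, and hence, by taking commutators, for all generators. A non-trivial $\rho$ exists only in $D=6$ and $D=5$, and it is excluded because the 16 and the 27 are not equivalent to their conjugates. Thus $M_q$ commutes with the Cartan subalgebra. The weights have multiplicity one, so $M_q$ is diagonal with entries $\pm1$.

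Our transformation is therefore an element of $G$, combined with a change of the signs of some of the fields. We shall leave this finite group of sign changes implicit from now on. It preserves every root subgroup and every weight space, so it normalises all the $P_k$, and the arguments below that restrict the symmetries are insensitive to it. With this understanding, we have shown the following.

\begin{quote}
{\bf (I)} \emph{Every symmetry group of a version has the form $H/N$, where $H$ is the subgroup of $G$ consisting of all the lifts of its elements.}
\end{quote}

\noindent This extends to all versions the structure observed for particular series in \cite{cjlp,julia}. It is because of the quotient by $N$ that the groups found in \cite{lp} need not be subgroups of $E_{n(n)}$.

We now impose property (b). Call $g\in G$ \emph{local} if there are functions of $\Phi$ and finitely many of its derivatives, with no explicit coordinate dependence, that have the following property: for every solution of the fully-dualised theory on a ball, and every choice of potentials $\Phi$ for it, they give NS-NS potentials for the image of the solution under $g$. Let $\cL$ be the set of local elements. The potentials of any version are local functions of $\Phi$, so each group $H$ in (I) lies in $\cL$.

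The properties of $P$ described above imply that $P\subset\cL$ and $P\cL P=\cL$. Another local element is the rotation $s$ through a right angle of the first two circles of the eleven-dimensional torus. It acts locally on the potentials obtained by direct reduction, which include those of the NS-NS sector. It represents the Weyl reflection in $\alpha_1$, and in type IIB language it is S-duality. Thus $P\cup PsP\subset\cL$.

By the Bruhat decomposition, it remains only to examine the Weyl elements $w$. Let $\delta$ be the depth of $w\lambda$. If $\delta=0$, then $w\in P$. If $\delta=1$, then $w\lambda$ and $s\lambda$ are both weights of the spinor $V_1$. The Weyl group of $Spin(d,d)$ is transitive on these weights, and so $w\in PsP$. We shall show that $w$ is not local if $\delta\ge2$.

To do so we use a single ten-dimensional background, an electric counterpart of the Melvin solution (compare \cite{ts,cc}). Start from the flat metric $-dt^2+t^2(dx+dz)^2+dz^2+d\vec y^{\,2}$, with $t>0$, and apply the Buscher rules \cite{bus} along $z$. This gives the NS-NS solution
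\be
ds^2=-dt^2+\frac{t^2dx^2+dz^2}{1+t^2}+\sum_{i=1}^7dy_i^2\ ,\qquad
A_2^{(1)}=\frac{t^2}{1+t^2}\,dx\wedge dz\ ,\qquad g_s^{-2}=1+t^2\ ,\label{melvin}
\ee
where $ds^2$ is the string metric and $g_s$ is the local string coupling. Its electric flux is uniform:
\be
g_s^{-2}*dA_2^{(1)}=\pm2\,dy_1\wedge\cdots\wedge dy_7\ .\label{flux}
\ee
For $D\ge4$ we take $t,x,z,y_1,\ldots,y_{D-3}$ as the spacetime coordinates, and for $D=3$ we take $t,x,y_1$. All the R-R potentials can be set to zero, and then every component of $\Phi$ depends only on $t$. If $w$ were local, the transformed solution would therefore also possess NS-NS potentials depending only on $t$. We can test this directly, because $w$ simply permutes the field strengths according to their weights \cite{lps}.

In $D=6$ and $D=5$ all the axions vanish. By (\ref{flux}), the spatial part of $F_{D-3}$ is $c\,v_1\,dy_1\wedge\cdots\wedge dy_{D-3}$, where $c$ is a non-zero constant. If $\delta\ge2$, then $w$ moves this flux into the component of depth 2. The transformed solution then has a purely spatial component in the field strength of an NS-NS vector in $D=5$, or of the NS-NS 2-form in $D=6$. In the latter case $F_2=0$, so there is no Chern--Simons correction. But the exterior derivative of a potential that depends only on $t$ has no purely spatial component. Hence $w$ is not local.

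In $D=4$ and $D=3$ the flux is instead the gradient of a dual axion, and the solution is
\be
\cV=\exp(c\,y_1E_\beta)\,h(t)\ ,\label{axsol}
\ee
where $\beta$ is a root of level 2 and $h(t)$ lies in the Cartan torus. We claim that if $\delta\ge2$, we can arrange that $w\beta$ has level at most zero. In $D=4$ we have $\beta=\lambda$, and the level of $w\beta$ is $2-\delta$. In $D=3$, choose an orthonormal basis in which $\lambda=2\varepsilon_0$ and the roots of level 2 are $\varepsilon_0\pm\varepsilon_i$, with $1\le i\le7$. By applying a T-duality Weyl element to (\ref{melvin}), we may take $\beta$ to be any of these. The level of $w\beta$ is the integer $\mu\cdot\beta$, where $\mu=w^{-1}\lambda$. For each $i$, the two integers $\mu\cdot(\varepsilon_0\pm\varepsilon_i)$ add up to $\mu\cdot\lambda=4-\delta\le2$. If all fourteen were positive, they would all equal 1, giving $\mu=\varepsilon_0$. This contradicts $\mu^2=4$, and the claim follows.

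The transformed scalars are given by the coset of $\exp(\pm c\,y_1E_\gamma)\,h'(t)$, where $\gamma=w\beta$. If $\gamma$ is a positive root, it has level 0, and the corresponding NS-NS axion equals $\pm c\,y_1$. If $\gamma$ is negative, we must return to the Borel gauge within the $SL(2,\R)$ subgroup of $\gamma$. The exponential sends a point $ir(t)$ of the upper half plane to one with imaginary part $r/(1+c^2y_1^2r^2)$, and so a dilaton depends on $y_1$. In either case an NS-NS scalar fails to be a function of $t$ alone, and $w$ is not local.

Finally, for $g\in PwP$ the charge $gv_1$ lies in $\Theta$ precisely when $\delta\le1$. We have therefore determined the local elements completely.

\begin{quote}
{\bf (II)} \emph{In each dimension $3\le D\le6$,}
\be
\cL=P\cup PsP=\{\,g\in G:\ gv_1\in\Theta\,\}\ .\label{main}
\ee
\end{quote}

\noindent In other words, a U-duality is local exactly when it turns the fundamental string into a string carrying only fundamental and D-brane charges. Note that the only property of a local formula that we used is that it commutes with spatial translations. The obstruction therefore cannot be avoided by allowing an infinite series of derivatives.

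In $D\ge7$ one has $V=\Theta$, in agreement with the survival of the whole Cremmer--Julia group there. In $D\le6$, however, $V\ne\Theta$, and so $\cL$ lies strictly between the maximal subgroup $P$ and $G$. It is therefore not a group. This is why the question of \cite{lp} has more than one answer, and our next task is to find all of them.

Let $H$ be any group contained in $\cL$, not necessarily continuous. Let $W$ be the linear span of the orbit $Hv_1$, so that $H$ preserves $W$, and $W\subset\Theta$ by (\ref{main}). Let $\cC$ be the cone of multiples of the vectors $gv_1$ with $g\in G$, and put $v_2=sv_1$. This is the highest-weight vector of $V_1$, and the multiples of its T-duality images are by definition the pure spinors. The shifts in $U$ add arbitrary multiples of $v_1$ to $v_2$. It therefore follows from (\ref{main}) that
\be
\cC\cap\Theta=\{\,a\,v_1+\chi:\ a\in\R,\ \ \chi\in V_1\ \hbox{pure or zero}\,\}\ .\label{cone}
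\ee
In particular, this set is closed under the addition of multiples of $v_1$.

We claim that the whole of $W$ lies in $\cC$. Suppose that $u\in W\cap\cC$ and $h\in H$. Then $h^{-1}u$ lies in $W\cap\cC$, and hence in $\cC\cap\Theta$. Thus $h^{-1}u+a\,v_1\in\cC$ for every $a$, and so $u+a\,hv_1\in\cC$. Every vector of $W$ is reached from zero in finitely many such steps, which proves the claim. Consequently $W=\R v_1\oplus\Sigma$, where $\Sigma$ is a linear space all of whose non-zero elements are pure spinors.

The linear spaces lying in a highest-weight orbit have been classified in general \cite{coco,lm}. We give the short argument for the present case, since we shall also need it over the rationals. Represent $V_1$ by the even forms on $\R^d$, with $v_2=1$. The nodes $2,4,5,\ldots,n$ generate the $SL(d,\R)$ that acts on the basis $e_1,\ldots,e_d$, and $E_{-\alpha_3}$ acts as multiplication by $e_1\wedge e_2$. A pure spinor whose 0-form part is 1 has the form $e^b$, where $b$ is a 2-form \cite{ch}. Any non-zero component of a spinor can be moved into the 0-form position by a Weyl element, and multiplication by $e^{-b}$ is a T-duality. If $\Sigma\ne0$, we may therefore assume that $1\in\Sigma$.

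Now let $\chi\in\Sigma$ have vanishing 0-form part, and let $b$ be its 2-form part. Purity requires $1+a\chi=e^{ab}$ for all $a$, and so $\chi=b$ and $b\wedge b=0$. Thus $\Sigma$ is spanned by 1 and a linear space $\Sigma'$ of decomposable 2-forms. Any two of these have vanishing wedge product, so their planes intersect. If $\Sigma'$ contains two independent elements, write them as $e_1\wedge e_2$ and $e_1\wedge e_3$. A plane meeting both of theirs either contains $e_1$ or lies in the span of $e_1,e_2,e_3$. A vector space contained in the union of two subspaces lies in one of them. Hence either the elements of $\Sigma'$ have a common factor, or $\Sigma'$ consists of all the 2-forms on a three-dimensional space.

Define $v_j=e_1\wedge e_{j-1}$ for $3\le j\le n$, and $v'=e_2\wedge e_3$. We have shown that a T-duality brings $W$ to one of the forms
\be
W_j=\langle v_1,\ldots,v_j\rangle\quad(1\le j\le n)\ ,\qquad
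W'=\langle v_1,v_2,v_3,v_4,v'\rangle\ .\label{forms}
\ee
With the convention $\omega_{n+1}=0$, the weights of these vectors are
\begin{align}
&v_1:\ \omega_1\ ,\qquad v_2:\ \omega_3-\omega_1\ ,\qquad v_3:\ \omega_4-\omega_3\ ,\nonumber\\
&v_j:\ \omega_2+\omega_{j+1}-\omega_j\quad(4\le j\le n)\ ,\qquad v':\ \omega_5-\omega_2\ .\label{weights}
\end{align}
They all lie in the Weyl orbit of $\lambda$. Thus $E_{\alpha_i}$ acts non-trivially exactly when the coefficient of $\omega_i$ is negative, and $E_{-\alpha_i}$ does so exactly when it is positive. The raising operators take $v_j$ to $v_{j-1}$ and $v'$ to $v_4$, so each space in (\ref{forms}) is invariant under $\cB$. Reading off the lowering operators that lead out of each space, we find the stabilisers
\be
W_1:\ P_1\ ,\quad W_2:\ P_3\ ,\quad W_3:\ P_4\ ,\quad W':\ P_5\ ,\quad W_n:\ P_2\ ,\quad
W_j:\ P_2\cap P_{j+1}\ \ (4\le j<n)\ .\label{stab}
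\ee
Conversely, each of these spaces contains $v_1$ and lies in $\Theta$, so its stabiliser lies in $\cL$. Since the $P_k$ are maximal and mutually non-conjugate, this completes the classification.

\begin{quote}
{\bf (III)} \emph{A subgroup of $G$ consists of local elements if and only if it is conjugate, under T-duality, to a subgroup of one of $P_1$, $P_2$, $P_3$, $P_4$ and $P_5$. Up to T-duality, these five are precisely the maximal groups in $\cL$.}
\end{quote}

So far we have allowed the use of all the R-R potentials together. We must still check that each of the five groups is realised in a conventional version of the theory. For $P_1$ this is the R-R dualised version of \cite{lp}, with the scaling that shifts the string dilaton included. The other four arise by direct reduction of the parent theories shown in table 1. The cases $k=2$ and $k=3$ are those of \cite{lp,cjlp}, and the same Kaluza--Klein reasoning covers the remaining two.

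\bigskip

\centerline{
\begin{tabular}{|c|c|c|c|c|}\hline
$k$ & Version & Reductive part of $P_k$ & T-duality part & $\dim W$\\ \hline\hline
1 & R-R dualised & $\R\times SO(d,d)$ & $SO(d,d)$ & 1\\ \hline
2 & from $D=11$ & $GL(d+1)$ & $SL(d)$ & $d+1$\\ \hline
3 & from type IIB & $SL(2)\times GL(d)$ & $SL(d)$ & 2\\ \hline
4 & from $D=8$ & $SL(3)\times SL(2)\times GL(d-2)$ & $SO(2,2)\times SL(d-2)$ & 3\\ \hline
5 & from $D=7$ & $SL(5)\times GL(d-3)$ & $SO(3,3)\times SL(d-3)$ & 5\\ \hline
\end{tabular}}
\bigskip

\centerline{Table 1: The five maximal local groups}
\bigskip

\noindent The groups in the table are given up to local isomorphism. The T-duality part is the semi-simple factor of $P_k\cap Spin(d,d)$, and $\dim W$ counts the independent string charges related by $P_k$ to the fundamental one.

The seven-dimensional parent is the $SL(5,\R)$-invariant theory \cite{ss}, in which only the R-R potential $A_3$ has been dualised. The eight-dimensional and type IIB parents each contain a field strength of middle degree, which is also an R-R field. Its descendants and their duals come in pairs. From each pair we keep the potential of lower degree, or one of the two if the degrees are equal. All other descendants are kept as they stand. No NS-NS field is dualised at any stage.

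Four kinds of transformation act on the reduced theory: the duality group of the parent, the linear coordinate changes on the torus, the Cartan scalings, and the gauge transformations whose parameters are linear in the torus coordinates. They satisfy (a). They also act locally among the descendants of all the parent's potentials, leaving aside the one of middle degree, and so they satisfy (b). By (\ref{simple}), the first two kinds supply the $SL(2,\R)$ subgroups of all the nodes except $k$. The last kind supplies the shift for $\alpha_k$. Indeed, for $k=2$, 3, 4 and 5, this axion is a torus component of the 3-form, of a type IIB 2-form, of the vector ${\cal A}_1^{(3)}$ and of the vector ${\cal A}_1^{(4)}$ respectively. These transformations generate $P_k$.

Each version in table 1 therefore has the symmetry group $P_k/N$, and by (I) and (III) this group cannot be enlarged. It is the semi-direct product of the reductive part with a nilpotent group of shifts. The numbers of shifts are given in table 2, separated according to the coefficient of $\alpha_k$ in the root. The dimension of $N$ is shown in brackets.

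\bigskip

\centerline{
\begin{tabular}{|c|c|c|c|c|c|}\hline
$D$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$\\ \hline\hline
6 & $8\ (0)$ & $10\ (0)$ & $12+1\ (0)$ & $12+3\ (0)$ & $10\ (0)$\\ \hline
5 & $16\ (0)$ & $20\ (1)$ & $20+5\ (0)$ & $18+9+2\ (0)$ & $20+5\ (0)$\\ \hline
4 & $32\ (1)$ & $35\ (7)$ & $30+15\ (2)$ & $24+18+8\ (3)$ & $30+15\ (5)$\\ \hline
3 & $64\ (14)$ & $56\ (36)$ & $42+35\ (21)$ & $30+30+20\ (26)$ & $40+30\ (34)$\\ \hline
\end{tabular}}
\bigskip

\centerline{Table 2: Shift symmetries, and absent axions, in the five versions}
\bigskip

The table can be checked against the field content. The bracketed number must equal the number of $(D-2)$-form potentials, and these together with the scalars must total 25, 42, 70 and 128 in $D=6$, 5, 4 and 3. For example, reduction from $D=7$ to $D=4$ gives $14+6$ scalars for $SL(5)\times GL(3)$, a further $30+15$ axions, and five 2-forms, making 70.

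Two consequences may be compared with the discussion in \cite{lp}. The first is that non-perturbative symmetries do not require the absence of all dualisations. The versions with $k=4$ and $k=5$ involve R-R dualisations, and their groups contain S-duality together with the T-duality groups of a 2-torus and a 3-torus. The pattern stops there. The reduction of the $SO(5,5)$-symmetric theory in $D=6$ would give $P_6$, which is not on our list.

The second is that the conflict between full T-duality and non-perturbative generators holds in a stronger form. Suppose that a group $H\subset\cL$ contains \emph{any} subgroup of $Spin(d,d)$ that acts irreducibly on $V_1$. This subgroup preserves $\Sigma$, and by (\ref{forms}) we have $\dim\Sigma\le d<2^{d-1}$. Hence $\Sigma=0$, and $H$ is perturbative. This applies, for example, to every subgroup of finite index in $Spin(d,d;\Z)$. Such a subgroup contains a non-trivial power of each $\exp E_\alpha$, and a subspace invariant under this unipotent element is invariant under $E_\alpha$ itself.

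We now come to the discrete groups. Take the U-duality group to be the Chevalley group $G(\Z)$, and put $P_k(\Z)=P_k\cap G(\Z)$. Let $\Gamma\subset G(\Z)$ be a group of local elements. The span $W$ of $\Gamma v_1$ is then defined over $\Q$. Our reduction to the forms (\ref{forms}) used only Weyl elements, multiplication by $e^{-b}$, and changes of basis in $\R^d$, all of which can now be chosen rational. Hence $\Gamma\subset uP_ku^{-1}$ for some $k\le5$ and $u\in Spin(d,d;\Q)$. Every rational element of a Chevalley group is the product of an integral element and an element of the Borel subgroup (\cite{st}, theorem 18). Since $\cB\subset P_k$, we may therefore take $u\in Spin(d,d;\Z)$.

It remains to see that each $P_k(\Z)$ is maximal. Suppose that $\Gamma$ contains it. Then $W$ is invariant under $\exp E_\alpha$, and hence under $E_\alpha$, for every root $\alpha$ of $P_k$. By (\ref{stab}), the stabiliser of $W$ is a proper parabolic subgroup. A parabolic subgroup that contains all the positive-root subgroups contains $\cB$. The stabiliser thus contains $P_k$, and so equals it, giving $\Gamma=P_k(\Z)$. This also shows that $P_k$ can be recovered from $P_k(\Z)$, so the five classes remain distinct.

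\begin{quote}
{\bf (IV)} \emph{Every group of local elements in $E_{n(n)}(\Z)$ is conjugate under $Spin(d,d;\Z)$ to a subgroup of one of $P_1(\Z),\ldots,P_5(\Z)$. These five groups are maximal and inequivalent.}
\end{quote}

\noindent On the fields of the corresponding version, $P_k(\Z)$ acts through its quotient by $N\cap G(\Z)$. In particular, the restriction to integers produces no further maximal groups, finite or infinite, and it does not split any of the five classes.

To conclude, the requirement of locality on the NS-NS potentials can be solved without first choosing a formulation. It restricts a U-duality to the two double cosets in (\ref{main}). A group of such transformations must relate the fundamental string to a linear space of at most $11-D$ string charges, and the possible spaces lead to five maximal groups in each dimension from six to three. Three of these belong to the series studied in \cite{lp,cjlp}. The other two are inherited from the two lowest dimensions in which the full Cremmer--Julia group is local.

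We end with a remark on the scope of these results. Statement (I) concerns symmetries of the type (a), and does not address hypothetical transformations that are non-linear in the field strengths or that change the Einstein metric. Statements (II) to (IV) concern elements of $E_{n(n)}$, and they allow any number of derivatives. None of this counts against $E_{n(n)}(\Z)$ as an exact symmetry of string theory. It determines how much of that group can act locally on the background fields of a given worldsheet. We have not considered the fermions, or the higher-derivative corrections to the field equations.

\end{document}
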